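\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\F{{\mathcal F}}
\def\LL{{\mathcal L}}
\def\e{\varepsilon}
\def\we{{\mathbf w}}
\def\ue{{\mathbf u}}
\def\ve{{\mathbf v}}
\def\fe{{\mathbf f}}
\def\gv{{\mathbf g}}
\def\av{{\mathbf a}}
\def\bv{{\mathbf b}}
\def\nv{{\mathbf n}}
\def\yv{{\mathbf y}}
\def\ee{{\mathbf e}}
\def\ph{{\boldsymbol\varphi}}
\def\bw{\bar{\mathbf w}}
\def\loc{{\mathrm{loc}}}

\begin{document}

\title{A short proof of existence and uniqueness for forced stationary Navier--Stokes flows in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stationary Navier--Stokes flows in the plane, driven by a compactly supported force, with a constant velocity prescribed at infinity. Guillod, Korobkov and Ren showed that Leray's invading domains method gives a $D$-solution for every such force, that this solution has the prescribed limit in two scenarios, and that it is unique when the force is small. We give a short self-contained proof of all these results.

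The main tool is Kato's inequality for the vorticity, tested with the multiplier $1-\cos\alpha$, where $\alpha$ is the polar angle measured from the mean velocity. It yields one annulus estimate, which removes the need for pressure bounds, level sets of the Bernoulli function and limiting Euler flows.
\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

This paper concerns the problem
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&-\Delta\we+(\we\cdot\nabla)\we+\nabla p=\fe\quad\text{in }\R^2,\\
&\nabla\cdot\we=0\quad\text{in }\R^2,\\
&\we(z)\to\we_\infty=\lambda\ee_1\quad\text{as }|z|\to\infty,
\end{aligned}
\right.
\end{equation}
where $\lambda\ge0$, $\operatorname{supp}\fe\subset B_R$ and $A:=\|\fe\|_{H^{-1}(B_{2R})}<\infty$. The total force is denoted by $\F=\int\fe$. A weak solution with finite Dirichlet integral is called a \emph{$D$-solution}. Leray's method \cite{Leray} looks for one as a limit, for $R_k\to\infty$, of solutions to
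\begin{equation}\label{NSk}
\left\{
\begin{aligned}
&-\Delta\we_k+(\we_k\cdot\nabla)\we_k+\nabla p_k=\fe\quad\text{in }B_{R_k},\\
&\nabla\cdot\we_k=0\quad\text{in }B_{R_k},\\
&\we_k=\we_\infty\quad\text{on }\partial B_{R_k}.
\end{aligned}
\right.
\end{equation}
The obstacle is that, in the plane, the Dirichlet integral of a function does not tie its values near the origin to its values on a distant circle. Guillod, Korobkov and Ren \cite{GKR} overcame this and proved the following.

\begin{itemize}
\item[(a)] For every $\fe$ and $\lambda$, the Dirichlet integrals and the circle averages of $\we_k$ are bounded independently of $k$. Hence a subsequence converges to a $D$-solution $\we_L$ of \eqref{NS}$_{1,2}$ (Theorem~\ref{th-unif} and Corollary~\ref{cor-ex} below).
\item[(b)] The solution $\we_L$ satisfies \eqref{NS}$_3$ if (I) the force is small relative to $\lambda$ (Theorem~\ref{th-I}), or if (II) $\F=0$ and $\lambda=0$ (Theorem~\ref{th-II}).
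\item[(c)] Under a stronger smallness condition, \eqref{NS} has exactly one $D$-solution (Theorem~\ref{th-uniq}).
\end{itemize}

Our purpose is to give a simpler proof of (a)--(c), with all the quantitative bounds of \cite{GKR}. In (c) the proof also weakens the hypothesis: the factor $(1+\lambda R)^3$ of \cite{GKR} becomes $(1+\lambda R)^{2/3}$. We quote only textbook facts: Sobolev-type inequalities, solvability of \eqref{NSk}, interior regularity, and the Marcinkiewicz multiplier theorem.

\subsection{Main tool: a multiplier for the modulus of the vorticity}

Let $\bw(r)$ be the mean of $\we$ over the circle of radius $r$. The argument of \cite{GKR} rests on two ``basic estimates'' for the increment of $\bw$ across a long annulus. The first is proved through pointwise bounds for the pressure and the velocity, a weighted bound for the gradient of the vorticity $\omega$, and an analysis of level curves of the Bernoulli function, taken from \cite{Amick,KPR2}, which produces a region where $\omega$ has one sign. The second needs in addition a blow-down to the Euler system and Hardy space estimates for its pressure \cite{KR2}.

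We start instead from the classical formula \cite{GW}
\[
\bw(r_2)-\bw(r_1)=\frac1{2\pi}\int_{r_1<|z|<r_2}\frac{\omega\,\ee_\theta}{r}\,dz .
\]
There is no need to look for a region where $\omega$ has one sign, because $|\omega|$ is everywhere a subsolution of the vorticity equation. Let $\alpha$ be the angle between $z$ and the mean velocity. The bounded nonnegative function $1-\cos\alpha$ decreases in the direction of the mean flow at the rate $\sin^2\alpha/r$. Using it as a test function, we obtain a bound for
\[
\int\frac{|\omega|\sin^2\alpha}{r}\,dz
\]
that does not depend on the length of the annulus. Up to an error $O(\sin^2\alpha)$, the vector $\ee_\theta$ is a sum of two terms, each of which is handled by an integration by parts. This gives Lemma~\ref{lem-key}. The lemma implies the first basic estimate, and it takes the place of the second one in scenario~(I).

\subsection{Earlier work and discussion}

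The logarithmic form of the first basic estimate (Theorem~\ref{th-basic}) is due to Korobkov and Ren, see \cite{KR3,KR4}; versions in terms of the vorticity are given in \cite{KZ}. The earlier proofs known to us rely on Bernoulli level sets. The subsolution property used here is Kato's inequality \cite{Kato}, and the multiplier is of Morawetz type \cite{Mor}. We have not seen them applied to this problem. The third term in the proof of Lemma~\ref{lem-key} is treated with the identity by which Gilbarg and Weinberger \cite{GW} controlled the direction of $\bw$.

From \cite{GKR} we keep the way of deriving (a) from the basic estimate, and the energy defect identity \eqref{defect}. The test field $\nabla^\perp(z_1\psi)$ in Section~\ref{sec-I} was used by Zhang \cite{Zhang} for flow past obstacles. That paper also compares the two ends of a long annulus by a weighted vorticity estimate. Its argument requires pointwise velocity bounds, which rest on the basic estimate, and an analysis of vorticity concentration. Here a pigeonhole argument suffices.

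Two known facts, quoted in \cite{GKR}, are given short proofs in Section~\ref{sec-inf}. One is the convergence of $D$-solutions at infinity \cite{KPR1}; that it follows from the basic estimate was observed by Korobkov and Ren, see \cite{KR4}. The other is the summability of $D$-solutions with a nonzero limit \cite{GS,Saz}. For this we combine the Oseen perturbation argument of Galdi and Sohr \cite{GS} with an equation for the slope of the velocity, a variant of the flow angle equation used in \cite{HN} for Euler flows. Since these proofs are quantitative, uniqueness follows without the pointwise wake estimates of \cite{FS,KR1} used in \cite{GKR}.

The second basic estimate of \cite{GKR} is not needed, and we do not reprove it. Nor do we address the open question of whether $\we_L$ satisfies \eqref{NS}$_3$ for arbitrary data.

\subsection{Organization of the paper}

Section~\ref{sec-pre} fixes notation and records some elementary identities. The annulus estimate is proved in Section~\ref{sec-basic}, and (a) follows in Section~\ref{sec-unif}. Section~\ref{sec-inf} describes $D$-solutions at infinity. Sections~\ref{sec-lim} and~\ref{sec-uniq} contain the proofs of (b) and (c).

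\section{Preliminaries}\label{sec-pre}

\subsection{Notations}

We write $(a_1,a_2)^\perp=(-a_2,a_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\omega=\partial_1w_2-\partial_2w_1$. The polar coordinates of $z=(z_1,z_2)$ are $(r,\theta)$, with $\ee_r=z/r$ and $\ee_\theta=\ee_r^\perp$. A bar denotes the mean over the circle $|z|=r$, a prime denotes $d/dr$, and $\|\cdot\|_q$ is the $L^q$ norm. We put
\[
\Omega_{r_1,r_2}=\{r_1<|z|<r_2\},\qquad D(r_1,r_2)=\int_{\Omega_{r_1,r_2}}|\nabla\we|^2,\qquad \ell(t)=\ln^{1/2}\Bigl(2+\frac1t\Bigr).
\]
The function $\ell$ is decreasing and bounded below by a positive constant, and $\ell(t/3)\le C\ell(t)$. The letter $C$ and the symbol $O(\cdot)$ refer to universal constants. We fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\bar B_1$.

The equations are invariant under rigid motions and under $\we\mapsto\tau\we(\tau z)$. This scaling changes $(A,\F,\lambda,R)$ into $(\tau A,\tau\F,\tau\lambda,R/\tau)$ and multiplies Dirichlet integrals by $\tau^2$.

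\subsection{Function spaces}

Let $\varphi\in H^1(\Omega)$, where $\Omega=\Omega_{r_1,r_2}$. The Cauchy--Schwarz and Wirtinger inequalities give
\begin{gather}
\|\bar\varphi'\|_{L^2(\Omega)}\le\|\nabla\varphi\|_{L^2(\Omega)},\qquad
\|(\varphi-\bar\varphi)/r\|_{L^2(\Omega)}\le\|\nabla\varphi\|_{L^2(\Omega)},\label{wirt}\\
|\bar\varphi(r_2)-\bar\varphi(r_1)|\le\ln^{1/2}(r_2/r_1)\,\|\nabla\varphi\|_{L^2(\Omega)}.\label{log}
\end{gather}
In a disc we have the Poincar\'e--Sobolev inequality
\begin{equation}\label{poin}
\|\varphi-\bar\varphi(\rho)\|_{L^q(B_\rho)}\le C\rho^{2/q}\|\nabla\varphi\|_{L^2(B_\rho)},\qquad 1\le q\le6.
\end{equation}
The norm of $H^{-1}(B_{2R})$ is dual to the norm $\|\nabla\cdot\|_2$ of $H^1_0(B_{2R})$. The force acts on $\ph\in H^1(B_{2R})$ by $\langle\fe,\ph\rangle=\langle\fe,\zeta(\cdot/R)\ph\rangle$, and $\F$ is its action on constants. Subtracting the constant $\bar\ph(R)$ from $\ph$ and using \eqref{log}--\eqref{poin}, we get
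\begin{equation}\label{force}
|\langle\fe,\ph\rangle|\le CA\|\nabla\ph\|_{L^2(B_{2R})}+|\F|\,|\bar\ph(R)|,\qquad |\F|\le CA.
\end{equation}

\subsection{Properties of $D$-solutions}

We use the following standard facts, see \cite[Chapters IV and IX]{Galdi}. Problem \eqref{NSk} has a weak solution with $\we_k-\we_\infty\in H^1_0(B_{R_k})$; below, $\we_k$ is any such solution. Away from the support of the force, a $D$-solution and its pressure are smooth, and all derivatives of the velocity are locally bounded in terms of its local $H^1$ norm. Finally, if $-\Delta\ve+\nabla P=\gv$ and $\nabla\cdot\ve=0$ in $B_1$, then
\begin{equation}\label{stokes}
|\ve(0)|\le C\|\ve\|_{W^{2,3/2}(B_{1/2})}\le C\bigl(\|\gv\|_{L^{3/2}(B_1)}+\|\ve\|_{H^1(B_1)}\bigr).
\end{equation}

\begin{lemma}\label{lem-id}
Let $\we$ be a $D$-solution of the unforced equations in an annulus $\Omega=\Omega_{r_1,r_2}$. Then
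\begin{equation}\label{means}
\bw'=\overline{\omega\,\ee_\theta},\qquad \bar\omega'=\overline{\omega\,\we\cdot\ee_r}.
\end{equation}
Moreover, for $H\in C_c^\infty(\Omega)$ and $\LL H:=\Delta H+\we\cdot\nabla H$,
\begin{equation}\label{kato}
\int_\Omega\omega\,\LL H=0,\qquad\text{and}\qquad\int_\Omega|\omega|\,\LL H\ge0\quad\text{if }H\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Incompressibility gives $\partial_r\we=\omega\ee_\theta+r^{-1}\partial_\theta\we^\perp$. With $\Phi=p+\frac12|\we|^2$, the momentum equation reads $(\nabla\omega-\omega\we)^\perp=\nabla\Phi$, so $\partial_r\omega-\omega\,\we\cdot\ee_r=r^{-1}\partial_\theta\Phi$. Averaging these two identities in $\theta$ gives \eqref{means}.

Next, $\Delta\omega-\we\cdot\nabla\omega=0$, which is the first part of \eqref{kato}. For $j(t)=\sqrt{t^2+\delta^2}$ it follows that $(\Delta-\we\cdot\nabla)j(\omega)=j''(\omega)|\nabla\omega|^2\ge0$. Multiply by $H$, integrate by parts and let $\delta\to0$.
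\end{proof}

\section{The basic estimate for the velocity}\label{sec-basic}

In this section $\we$ is a $D$-solution of the unforced equations in $\Omega=\Omega_{r_1,r_2}$, where $0<r_1<r_2<\infty$, and $D=D(r_1,r_2)$.

\begin{theorem}\label{th-basic}
If $m:=\max\{|\bw(r_1)|,|\bw(r_2)|\}>0$, then
\begin{equation}\label{basic}
|\bw(r_2)-\bw(r_1)|\le C\,\ell(mr_1)\sqrt D.
\end{equation}
\end{theorem}

Since $\ell(t)\le1+1/t$, this contains the first basic estimate of \cite{GKR}. We deduce it from a more precise statement. Denote the two ends of the annulus and their Dirichlet integral by
\[
E=\{z\in\Omega:\ r\le2r_1\ \text{ or }\ r\ge r_2/2\},\qquad D_E=\int_E|\nabla\we|^2 .
\]

\begin{lemma}\label{lem-key}
Suppose that $\bv\in\R^2$ satisfies $|\bv|r_1\ge1$ and $|\bw(r)-\bv|\le\frac12|\bv|$ for all $r\in[r_1,r_2]$. Then
\begin{equation}\label{key}
|\bw(r_2)-\bw(r_1)|\le C\biggl(\frac D{|\bv|}+\frac{\sqrt D}{|\bv|r_1}+\sqrt{D_E}\biggr).
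\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $|\bv|=1$, so that $r_1\ge1$. Put $Q=D+\sqrt D/r_1+\sqrt{D_E}$.

\medskip
\textsc{Step 1. Smoothing the mean velocity.} Extend $\bw$ to $[0,r_1]$ by the constant $\bw(r_1)$, and set
\[
\av(r)=\int_0^1\bw(tr)\,dt .
\]
By convexity $|\av-\bv|\le\frac12$. On $(r_1,r_2)$ the function $\av$ is smooth, and
\[
r\av'=\bw-\av,\qquad r\av''=\bw'-2\av' .
\]
In particular $|\av'|\le1/r$. Also $\av'(r)=\int_0^1t\,\bw'(tr)\,dt$. By a change of variables and \eqref{wirt}, the $L^2(\Omega)$ norm of $t\,\bw'(t|z|)$ is at most $\sqrt D$ for each $t$. Hence $\|\av'\|_{L^2(\Omega)}\le\sqrt D$. Using \eqref{wirt} again, we see that the first three terms of
\[
\kappa:=\frac{|\we-\av|}r+|\av'|+r|\av''|+\frac1{r^2}+\frac{\mathbf 1_E}r
\]
have $L^2(\Omega)$ norms at most $C\sqrt D$. The last two have norms at most $C/r_1$ and $C$. Therefore
\begin{equation}\label{err}
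\int_\Omega|\omega|\,\kappa\le CQ.
\end{equation}

\textsc{Step 2. Test functions.} Put
\[
\nv=\av/|\av|,\qquad c=\nv\cdot\ee_r,\qquad s=\nv^\perp\cdot\ee_r=-\nv\cdot\ee_\theta .
\]
Thus $c$ and $s$ are the cosine and sine of the angle from $\av(r)$ to $z$, and $\partial_\theta c=-s$, $\partial_\theta s=c$. Choose $\eta\in C_c^\infty(r_1,r_2)$ with $0\le\eta\le1$, $\eta=1$ on $\Omega\setminus E$ and $r|\eta'|+r^2|\eta''|\le C$.

Let $h(\av,\theta)$ be a fixed smooth function on $\{\frac12\le|\av|\le\frac32\}\times(\R/2\pi\mathbb Z)$, and let $H=\eta(r)\,h(\av(r),\theta)$. Since $|\av'|\le1/r$ and $r\ge1$, the chain rule gives
\[
|\nabla H|\le\frac Cr,\qquad|\partial_rH|\le C\kappa,\qquad|\Delta H|\le C\Bigl(\frac1{r^2}+|\av''|\Bigr)\le C\kappa .
\]
Now $\we\cdot\nabla H=(\we-\av)\cdot\nabla H+(\av\cdot\ee_r)\partial_rH+r^{-1}(\av\cdot\ee_\theta)\partial_\theta H$ and $\av\cdot\ee_\theta=-|\av|s$. Consequently
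\begin{equation}\label{LH}
\LL H=-\frac{\eta\,|\av|\,s}r\,\partial_\theta h+O(\kappa).
\end{equation}

\textsc{Step 3. Three integrals.} By \eqref{means} and \eqref{err},
\begin{equation}\label{incr}
2\pi\bigl(\bw(r_2)-\bw(r_1)\bigr)=\int_\Omega\frac{\omega}r\,\ee_\theta=\int_\Omega\frac{\eta\,\omega}r\,\ee_\theta+O(Q).
\end{equation}
We split
\begin{equation}\label{split}
\ee_\theta=-s\,\nv+c\,\nv^\perp=-2s^3\,\nv-s(1-2s^2)\,\nv+c\,\nv^\perp .
\end{equation}
For the first term, take $h=(1-c)/|\av|\ge0$. Then $|\av|\partial_\theta h=s$, so the inequality in \eqref{kato}, together with \eqref{LH} and \eqref{err}, gives
\[
\int_\Omega\frac{\eta\,|\omega|}r\,|s|^3\le\int_\Omega\frac{\eta\,|\omega|}r\,s^2\le CQ .
\]
For the second term, let $h$ be either component of $sc\,\nv/|\av|$. Since $\partial_\theta(sc)=1-2s^2$, the equality in \eqref{kato} gives
\[
\int_\Omega\frac{\eta\,\omega}r\,s(1-2s^2)\,\nv=O(Q).
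\]
For the third term, put $\yv(r)=\eta\,\nv^\perp/|\av|$. Then $\eta\,c\,\nv^\perp=(\av\cdot\ee_r)\yv$ and $|\yv'|\le C/r$. By \eqref{err}, replacing $\av\cdot\ee_r$ with $\we\cdot\ee_r$ costs $O(Q)$. The second identity in \eqref{means} then gives
\[
\int_\Omega\frac{\eta\,\omega}r\,c\,\nv^\perp=2\pi\int_{r_1}^{r_2}\bar\omega'\,\yv\,dr+O(Q)=-\int_\Omega\frac\omega r\,\yv'+O(Q)=O(Q).
\]
These three bounds and \eqref{incr}--\eqref{split} prove \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-basic}]
The left side of \eqref{basic} is at most $2m$, so we may assume $\sqrt D\le m$. Choose $i$ so that $\bv=\bw(r_i)$ has length $m$. Let $I\subset[r_1,r_2]$ be the largest interval containing $r_i$ on which $|\bw-\bv|\le m/2$. Either $I=[r_1,r_2]$, or the increment of $\bw$ over $I$ has length $m/2$. In both cases this increment is at least a quarter of $|\bw(r_2)-\bw(r_1)|$.

Over the part of $I$ where $r\ge1/m$, the increment is at most $C\sqrt D$ by Lemma~\ref{lem-key}. Over the part where $r\le1/m$, it is at most $\ell(mr_1)\sqrt D$ by \eqref{log}.
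\end{proof}

\section{Uniform bounds in the invading domains}\label{sec-unif}

Put $\ue_k=\we_k-\we_\infty$ and
\[
D_k=\int_{B_{R_k}}|\nabla\we_k|^2,\qquad M_k=\max_{R\le r\le R_k}|\bar\ue_k(r)| .
\]
Testing \eqref{NSk} with $\ue_k$ gives
\begin{equation}\label{energyk}
D_k=\langle\fe,\ue_k\rangle .
\end{equation}
In particular $\we_k\equiv\we_\infty$ if $A=0$.

\begin{theorem}\label{th-unif}
Let $A>0$, $\lambda\ge0$, $R_k\ge2R$ and $\ell_*=\ell\bigl((A+\lambda)R\bigr)$. Then
\begin{equation}\label{unif}
D_k\le CA^2\ell_*^2,\qquad M_k\le CA\ell_*^2,
\end{equation}
and $D_k\le CA^2$ if $\F=0$. In particular,
\begin{equation}\label{unif2}
D_k\le CA\Bigl(A+\lambda+\frac{A^{1/3}}{R^{2/3}}\Bigr),\qquad
\max_{R\le r\le R_k}|\bw_k(r)|\le C\Bigl(A+\lambda+\frac{A^{1/3}}{R^{2/3}}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{energyk} and \eqref{force}, $D_k\le CA\sqrt{D_k}+|\F|M_k$. Hence
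\[
D_k\le CA^2+2|\F|M_k\le CA(A+M_k).
\]
This proves the claim for $\F=0$, and it proves \eqref{unif} when $M_k\le A$.

If $M_k>A$, apply Theorem~\ref{th-basic} between $R_k$ and a radius where $M_k$ is attained. There $m\ge\max\{\lambda,M_k/2\}\ge(A+\lambda)/3$, so
\[
M_k\le C\ell_*\sqrt{D_k}\le C\ell_*\sqrt{AM_k},
\]
which gives \eqref{unif} again. Finally, $\ell_*^2\le C\bigl(1+(AR)^{-2/3}\bigr)$, and \eqref{unif2} follows.
\end{proof}

\begin{corollary}\label{cor-ex}
For any $\fe$, $\lambda$ and $R_k\to\infty$, a subsequence of $\we_k$ converges to a $D$-solution $\we_L$ of \eqref{NS}$_{1,2}$. The convergence is weak in $H^1_\loc(\R^2)$, strong in $L^q_\loc(\R^2)$ for $q<\infty$, and strong in $C^n_\loc(\R^2\setminus\bar B_R)$ for every $n$.
\end{corollary}

\begin{proof}
By \eqref{unif2} and \eqref{poin}, the sequence is bounded in $H^1$ of every disc. The compact Sobolev embedding and interior regularity give the stated convergence, which suffices to pass to the limit in the equations. By lower semicontinuity, $\nabla\we_L\in L^2(\R^2)$.
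\end{proof}

\section{The behaviour of $D$-solutions at infinity}\label{sec-inf}

In this section $\we$ is any $D$-solution of \eqref{NS}$_{1,2}$, and $D=\int_{\R^2}|\nabla\we|^2$.

\subsection{Uniform convergence}

\begin{lemma}\label{lem-conv}
The velocity $\we$ has a uniform limit $\we_0\in\R^2$ at infinity. If $|\we_0|=1$ and $D$ is smaller than a universal constant, then $|\we(z)-\we_0|\le C\sqrt D$ for $|z|\ge4(1+R)$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be the left side of \eqref{basic} for an annulus with any centre and with $r_1\ge1$. Since $m\ge\delta/2$, we have $\delta/\ell(\delta/2)\le C\sqrt{D(r_1,r_2)}$. Thus $\delta$ is small whenever $D(r_1,r_2)$ is small, uniformly in the radii. By the Cauchy criterion, $\bw(r)$ has a limit $\we_0$ as $r\to\infty$.

Let $|z|\ge4(1+R)$ and $d^2=D(|z|/2,\infty)$. Write $\bw_z(t)$ for the mean of $\we$ over the circle with centre $z$ and radius $t$. The trace and Poincar\'e inequalities in $\Omega_{|z|/2,\,2|z|}$ give
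\[
\bigl|\bw_z(|z|/2)-\bw(|z|)\bigr|\le Cd .
\]
Apply \eqref{stokes} to $\we-\bw_z(1)$ in the unit disc about $z$, with $\gv=-(\we\cdot\nabla)\we$. By \eqref{poin} with $q=6$,
\[
|\we(z)-\bw_z(1)|\le C\bigl(1+|\bw_z(1)|+d\bigr)d .
\]
The two remaining differences, $\bw(|z|)-\we_0$ and $\bw_z(1)-\bw_z(|z|/2)$, tend to zero as $|z|\to\infty$ by the first paragraph. Hence $\we(z)\to\we_0$.

If $|\we_0|=1$, letting $r_2\to\infty$ in \eqref{basic} gives
\begin{equation}\label{tail}
|\bw(r)-\we_0|\le C\ell(r)\sqrt D\qquad(r\ge R).
\end{equation}
For small $D$ we get $|\bw_z(|z|/2)|\ge\frac12$, so \eqref{basic} bounds $|\bw_z(1)-\bw_z(|z|/2)|$ by $Cd$. All four differences are then $O(\sqrt D)$.
\end{proof}

\subsection{The Oseen system}

For $q\in\{\frac65,\frac32\}$ let $Y_q=\{\varphi\in L^{2q/(2-q)}(\R^2):\nabla\varphi\in L^q\}$, with norm $\|\nabla\varphi\|_q$. By Sobolev's inequality, $Y_{6/5}$ embeds in $L^3$ and $Y_{3/2}$ embeds in $L^6$, and every solenoidal field in $L^q$ is $\nabla^\perp$ of a unique element of $Y_q$.

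The Marcinkiewicz theorem \cite[Chapter IV, \S6]{Stein} states that a symbol $M(\xi)$, smooth off the axes, is an $L^t$ multiplier for $1<t<\infty$ if $M$, $\xi_1\partial_1M$, $\xi_2\partial_2M$ and $\xi_1\xi_2\partial_1\partial_2M$ are bounded. It applies to the projection $\PP$ onto solenoidal fields. It also applies to $\xi_1/N$ and $\xi_i\xi_j/N$, where $N=|\xi|^2+\mathrm i\xi_1$, because these symbols are bounded and each $\xi_l\partial_l$ maps them to polynomials in the same symbols. Hence the formula
\[
\nabla^\perp T\gv=\partial_1(\partial_1-\Delta)^{-1}\PP\gv
\]
defines a bounded operator $T:W^{-1,q}(\R^2)\to Y_q$.

Every solenoidal field satisfies $\partial_1\ve=\nabla^\perp v_2$. If moreover $\nabla\ve\in L^2$ and $\ve\to0$ at infinity, then
\begin{equation}\label{oseen}
-\Delta\ve+\partial_1\ve+\nabla P=\gv\in W^{-1,q}\qquad\Longrightarrow\qquad v_2=T\gv .
\end{equation}
Indeed, the Fourier transforms of $\partial_1\ve$ and $\nabla^\perp T\gv$ are locally integrable, and by the equation they agree for $\xi\ne0$. So $v_2-T\gv$ is a constant, and the behaviour at infinity forces it to be zero.

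Let $X$ be the space of solenoidal fields $\ve\in H^1_\loc(\R^2)$ that tend to zero at infinity and have
\[
\|\ve\|_X:=\|\nabla\ve\|_2+\|\partial_1\ve\|_{6/5}<\infty .
\]
For $\ue,\ve\in X$ we have
\begin{equation}\label{X}
\|\ve\|_6+\|v_2\|_3+\|\partial_1\ve\|_{3/2}\le C\|\ve\|_X,\qquad
\|(\ue\cdot\nabla)\ve\|_{6/5}\le C\|\ue\|_X\|\ve\|_X .
\end{equation}
The $L^6$ bound is the anisotropic Sobolev inequality of \cite{Troisi}. To check it, take the compactly supported function $\varphi=(|\ve|-t)_+$, note that
\[
\int\varphi^6\le\int|\partial_1(\varphi^2)|\int|\partial_2(\varphi^4)|\le8\|\varphi\|_6^4\,\|\partial_1\varphi\|_{6/5}\|\partial_2\varphi\|_2,
\]
and let $t\downarrow0$. The bounds for $v_2$ and $\partial_1\ve$ follow from Sobolev's inequality and interpolation. The bilinear bound is then H\"older's inequality for $u_1\partial_1\ve+u_2\partial_2\ve$.

\begin{lemma}\label{lem-en}
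Let $\ue,\ve\in X$ and $\gv\in L^{6/5}$ satisfy $-\Delta\ve+((\ee_1+\ue)\cdot\nabla)\ve+\nabla P=\fe+\gv$ in $\R^2$, where $\fe$ is as in \eqref{NS} and may be zero. Then
\[
\|\nabla\ve\|_2^2=\langle\fe,\ve\rangle+\int\gv\cdot\ve .
\]
\end{lemma}

\begin{proof}
Write $\ve=\nabla^\perp\psi$ and test with $\nabla^\perp\bigl(\zeta(z/\rho)(\psi-\psi_\rho)\bigr)$, where $\psi_\rho$ is the mean of $\psi$ over $\Omega_{\rho,2\rho}$. These fields equal $\ve$ in $B_\rho$. By Poincar\'e's inequality they converge to $\ve$ in $L^6$ as $\rho\to\infty$, and their gradients converge in $L^2$. The convective term lies in $L^{6/5}$, so it remains to show that $\int(\ee_1+\ue)\cdot\nabla|\ve|^2=0$.

For $\rho\ge1$ let $\zeta_\rho(z)=\zeta(z_1/\rho^2,z_2/\rho)$. The norms $\|\partial_1\zeta_\rho\|_{3/2}$, $\|\partial_1\zeta_\rho\|_2$ and $\|\partial_2\zeta_\rho\|_3$ are bounded. Integration by parts and H\"older's inequality give
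\[
\Bigl|\int\zeta_\rho\,(\ee_1+\ue)\cdot\nabla|\ve|^2\Bigr|\le C\bigl(1+\|u_1\|_6+\|u_2\|_3\bigr)\|\ve\|_{L^6(|z|>\rho)}^2\to0 .\qedhere
\]
\end{proof}

\subsection{Summability and the energy equality}

\begin{lemma}\label{lem-sum}
If $\we_0=\ee_1$, then $\ue=\we-\ee_1\in X$. Moreover, there is a universal $\delta_0>0$ such that
\begin{equation}\label{sum}
\|\partial_1\ue\|_{6/5}\le C(1+R)^{2/3}A+C\|(\ue\cdot\nabla)\ue\|_{L^{6/5}(B_\rho)}
\end{equation}
for every $\rho$ with $\|\ue\|_{L^\infty(|z|>\rho)}+\|\nabla\ue\|_{L^2(|z|>\rho)}\le\delta_0$.
\end{lemma}

\begin{proof}
\textsc{Step 1.} We first show that $u_2\in Y_{3/2}$. The vorticity equation gives $2\int H|\nabla\omega|^2=\int\omega^2\LL H$ for cut-offs $H$ supported outside $\bar B_R$. Since $\we$ is bounded at infinity, $\int_{\Omega_{t,2t}}|\nabla\omega|^2\le CD/t$ for large $t$. By H\"older's inequality, $\int_{\Omega_{t,2t}}|\nabla\omega|^{3/2}\le CD^{3/4}t^{-1/4}$. Summing over dyadic $t$, we get $\nabla\omega\in L^2\cap L^{3/2}$ near infinity.

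The slope $\sigma=w_2/w_1$ is defined near infinity, and incompressibility gives $(\we\cdot\nabla)\we=w_1^2\nabla^\perp\sigma$. So the momentum equation reads
\[
w_1^2\,\nabla^\perp\sigma+\nabla p=\nabla^\perp\omega .
\]
For a large $t$ put $\chi=1-\zeta(\cdot/t)$, $\beta=(w_1^2-1)\mathbf 1_{|z|>t}$ and $\mathbf V=\nabla^\perp(\chi\sigma)\in L^2$. The field $\mathbf G=(1+\beta)\mathbf V+\nabla(\chi p)$ is bounded in $B_{2t}$ and equals $\nabla^\perp\omega$ outside it. Thus $\mathbf G\in L^2\cap L^{3/2}$, and
\[
\mathbf V+\PP(\beta\mathbf V)=\PP\mathbf G .
\]
If $t$ is large enough, the operator $\PP\beta$ has norm at most $\frac12$ on both $L^2$ and $L^{3/2}$. The Neumann series for $\mathbf V$ then converges in both spaces, so $\mathbf V\in L^{3/2}$. As $\sigma\to0$ at infinity, $\chi\sigma\in Y_{3/2}\subset L^6$. Hence $\nabla u_2=w_1\nabla\sigma+\sigma\nabla w_1$ lies in $L^{3/2}$ near infinity, and $u_2\in Y_{3/2}$.

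\medskip
\textsc{Step 2.} Take $\rho$ as in the statement; every sufficiently large $\rho$ qualifies. Define
\[
K\varphi=T\bigl(\mathbf 1_{|z|>\rho}(u_1\nabla^\perp\varphi+\varphi\,\partial_2\ue)\bigr),\qquad
\varphi_0=T\bigl(\fe-\mathbf 1_{B_\rho}(\ue\cdot\nabla)\ue\bigr).
\]
By the H\"older and Sobolev inequalities, $K$ has norm at most $C\delta_0\le\frac12$ on both $Y_{6/5}$ and $Y_{3/2}$. By \eqref{force} and the embedding $W^{1,q'}(\R^2)\subset L^\infty$,
\[
\|\fe\|_{W^{-1,q}}\le C(1+R)^{2/q-1}A,\qquad q\in\{\tfrac65,\tfrac32\}.
\]
Also $(\ue\cdot\nabla)\ue\in L^{3/2}(B_\rho)$, so $\varphi_0$ lies in both spaces $Y_q$.

Since $(\ue\cdot\nabla)\ue=u_1\nabla^\perp u_2+u_2\partial_2\ue$, Step 1 and \eqref{oseen} give $u_2+Ku_2=\varphi_0$ in $Y_{3/2}$. Thus $u_2=\sum_{n\ge0}(-K)^n\varphi_0$. This series also converges in $Y_{6/5}$, and its norm there is at most $2\|\varphi_0\|_{Y_{6/5}}$. As $|\partial_1\ue|=|\nabla u_2|$, this proves \eqref{sum} and shows that $\ue\in X$.
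\end{proof}

After a rotation and a scaling, Lemma~\ref{lem-sum} and Lemma~\ref{lem-en} with $\ve=\ue$ give the energy equality
\begin{equation}\label{energy}
D=\langle\fe,\we-\we_0\rangle\qquad\text{whenever }\we_0\ne0 .
\end{equation}

\section{The limit of $\we_L$ at infinity}\label{sec-lim}

Let $\we_k\to\we_L$ as in Corollary~\ref{cor-ex}, and let $\we_0$ be the uniform limit of $\we_L$ given by Lemma~\ref{lem-conv}. Dirichlet integrals of $\we_k$ and $\we_L$ carry the subscripts $k$ and $L$. By \eqref{energyk}, $D_k\to\langle\fe,\we_L-\we_\infty\rangle$. Put $D_*=\lim D_k-D_L$. Lower semicontinuity in $B_r$ gives
\begin{equation}\label{lsc}
\limsup_{k\to\infty}D_k(r,R_k)\le D_*+D_L(r,\infty),
\end{equation}
and \eqref{energy} gives
\begin{equation}\label{defect}
D_*=\F\cdot(\we_0-\we_\infty)\qquad\text{if }\we_0\ne0 .
\end{equation}

\subsection{Scenario I: the force is small relative to $\lambda$}\label{sec-I}

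\begin{theorem}\label{th-I}
There is a universal $\e>0$ with the following property. If $\lambda>0$ and
\begin{equation}\label{smallI}
A\,\ln^{1/2}\Bigl(2+\frac1{\lambda R}\Bigr)\le\e\lambda,
\end{equation}
then for $R_k\ge2R$:
\begin{enumerate}
\item $D_k\le C\e^2\lambda^2$;
\item $|\bw_k(r)-\we_\infty|\le\lambda/2$ whenever $\max\{R,1/\lambda\}\le r\le R_k$;
\item every limit $\we_L$ satisfies $\we_0=\we_\infty$.
\end{enumerate}
When $\F=0$, the logarithm in \eqref{smallI} may be omitted.
\end{theorem}

\begin{proof}
By scaling we take $\lambda=1$. In either case $A+|\F|\le C\e$. Claim 1 follows from Theorem~\ref{th-unif}. Claim 2 then follows from Theorem~\ref{th-basic} in $\Omega_{r,R_k}$, where $mr\ge1$. We prove Claim 3.

\medskip
\textsc{Step 1. An $L^2$ bound.} Write $\ue=\ue_k=\nabla^\perp\psi$ with $\psi\in H^2_0(B_{R_k})$. As in \cite{Zhang}, test \eqref{NSk} with
\[
\ph=\nabla^\perp(z_1\psi)=z_1\ue+\psi\,\ee_2\in H^1_0(B_{R_k}).
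\]
Since $\we_k\cdot\nabla z_1=1+u_1$ and $\we_k\cdot\nabla\psi=u_2$, integrating the convective term by parts gives
\[
\int\Bigl(\frac12(1+u_1)|\ue|^2+u_2^2\Bigr)=\int\nabla\ue:\nabla\ph-\langle\fe,\ph\rangle .
\]
By Ladyzhenskaya's inequality, $\int|\ue|^3\le\|\ue\|_2\|\ue\|_4^2\le C\sqrt{D_k}\,\|\ue\|_2^2$. So for small $\e$ the left side is at least $\frac14\|\ue\|_2^2$. By Poincar\'e's inequality, $\|\nabla\ph\|_2\le R_k\|\nabla\ue\|_2+2\|\ue\|_2\le CR_k$. Using \eqref{force} and \eqref{log} on the right side, we obtain
\[
\|\ue_k\|_2^2\le CR_k\ln^{1/2}(R_k/R)\le R_k^{3/2}\qquad\text{for large }k .
\]

\textsc{Step 2. Choice of the outer radius.} Step 1 and Claim 1 show that
\[
\int_{R_k^{3/4}<|z|<R_k}\Bigl(|\nabla\ue_k|^2+\frac{|\ue_k|^2}{r^2}\Bigr)\le C .
\]
The number of disjoint annuli $\Omega_{\rho/2,\rho}$ that fit in this region tends to infinity. So we can choose one of them, $\Omega_{\rho_k/2,\rho_k}$, over which the integral tends to zero. By the trace inequality,
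\[
\rho_k\to\infty,\qquad D_k(\rho_k/2,\rho_k)\to0,\qquad\bw_k(\rho_k)\to\ee_1 .
\]

\textsc{Step 3. Conclusion.} Fix $r>\max\{R,1\}$. By Claim 2, Lemma~\ref{lem-key} applies to $\we_k$ in $\Omega_{r,\rho_k}$ with $\bv=\ee_1$. Let $k\to\infty$, using Step 2, \eqref{lsc} and the smooth convergence on $\Omega_{r,2r}$. We get
\[
|\bw_L(r)-\ee_1|\le C\Bigl(D_*+D_L(r,\infty)+\frac1r+\sqrt{D_L(r,2r)}\Bigr).
\]
As $r\to\infty$, this becomes $|\we_0-\ee_1|\le CD_*$. Claim 2 shows that $\we_0\ne0$, so \eqref{defect} gives $|\we_0-\ee_1|\le C\e|\we_0-\ee_1|$. For small $\e$ we conclude that $\we_0=\ee_1$.
\end{proof}

\subsection{Scenario II: $\F=0$ and $\lambda=0$}

\begin{theorem}\label{th-II}
If $\F=0$ and $\we_\infty=0$, then every limit $\we_L$ satisfies $\we_0=0$.
\end{theorem}

\begin{proof}
Suppose $\we_0\ne0$. Then $D_*=0$ by \eqref{defect}. Fix $r>R$ so large that $r|\bw_L(r)|>1$. Apply Theorem~\ref{th-basic} to $\we_k$ in $\Omega_{r,R_k}$ and let $k\to\infty$. By \eqref{lsc},
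\[
|\bw_L(r)|\le C\sqrt{D_L(r,\infty)} .
\]
Letting $r\to\infty$ gives $\we_0=0$, a contradiction.
\end{proof}

\section{Uniqueness for small force}\label{sec-uniq}

\begin{theorem}\label{th-uniq}
There is a universal $\e>0$ such that \eqref{NS} has exactly one $D$-solution whenever $\lambda>0$ and
\begin{equation}\label{smallU}
A\,(1+\lambda R)^{2/3}\ln^{1/2}\Bigl(2+\frac1{\lambda R}\Bigr)\le\e\lambda .
\end{equation}
When $\F=0$, the logarithm in \eqref{smallU} may be omitted.
\end{theorem}

\begin{proof}
A solution exists by Corollary~\ref{cor-ex} and Theorem~\ref{th-I}. To prove uniqueness we scale to $\lambda=1$.

\medskip
\textsc{Step 1. Every solution is small in $X$.} Let $\we=\ee_1+\ue$ be a $D$-solution of \eqref{NS}. By \eqref{energy}, \eqref{force} and \eqref{tail}, we have $D\le C\bigl(A+|\F|\,\ell(R)\bigr)\sqrt D$. Hence, in either case,
\[
\sqrt D\le C\e(1+R)^{-2/3}.
\]
Put $\rho=4(1+R)$. Lemma~\ref{lem-conv} gives $|\ue|\le C\sqrt D$ for $|z|\ge\rho$, so \eqref{sum} holds with this $\rho$ when $\e$ is small. By \eqref{poin},
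\[
\|(\ue\cdot\nabla)\ue\|_{L^{6/5}(B_\rho)}\le\|\ue\|_{L^3(B_\rho)}\sqrt D\le C\rho^{2/3}D\le C\e^2 .
\]
Therefore $\|\ue\|_X\le C\e$.

\medskip
\textsc{Step 2. The difference of two solutions.} Let $\ee_1+\tilde\ue$ be another $D$-solution. Then $\ve=\ue-\tilde\ue\in X$ satisfies
\[
-\Delta\ve+((\ee_1+\ue)\cdot\nabla)\ve+\nabla P=-(\ve\cdot\nabla)\tilde\ue .
\]
By \eqref{oseen}, Lemma~\ref{lem-en}, \eqref{X} and Step 1,
\begin{align*}
\|\partial_1\ve\|_{6/5}&\le C\|(\ue\cdot\nabla)\ve+(\ve\cdot\nabla)\tilde\ue\|_{6/5}\le C\e\|\ve\|_X,\\
\|\nabla\ve\|_2^2&\le\|(\ve\cdot\nabla)\tilde\ue\|_{6/5}\|\ve\|_6\le C\e\|\ve\|_X^2 .
\end{align*}
Thus $\|\ve\|_X\le C\sqrt\e\,\|\ve\|_X$, and $\ve=0$ for small $\e$.
\end{proof}

\end{document}
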